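\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=5.7in,textheight=9in,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}

\begin{document}

\title{A Short Proof of Milne's Theorem\\ on the Tate and Standard Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
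\maketitle

\begin{abstract}
Milne proved that, for a CM abelian variety satisfying a condition on its
Frobenius torus, the Hodge conjecture for its powers implies the Tate and
standard conjectures for the powers of its reduction. We give a short proof
that uses no motives. The condition allows one to multiply each Tate eigenclass
by a Hodge class so that the product is a polynomial in divisor classes.
Algebraicity and positivity can both be read off from the product. We also
treat Milne's application to Weil classes, under supplementary hypotheses that
the original argument needs as well.
\end{abstract}

\tableofcontents

\bigskip
Milne (1999b, 2002) derived the Tate and standard conjectures for abelian
varieties over finite fields from the Hodge conjecture for CM abelian
varieties. He later found a form of this implication that concerns one abelian
variety at a time (Milne 2022, Theorem 3.1). It is the main theorem of that
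article, and we prove it here in full. In the statement, $\Qal$ is the field of
algebraic numbers in $\CC$, and $\FF$ is its residue field at a fixed prime
above $p$. The groups $L$, $\MT$, and $P$ are the Lefschetz group, the
Mumford--Tate group, and the Frobenius torus.

\begin{theorem}[Milne]\label{main}
Let $A$ be a CM abelian variety over $\Qal$ whose reduction $A_0$ over $\FF$
satisfies
\begin{equation}
P(A_0)=L(A_0)\cap\MT(A)\quad\text{in }L(A).\tag{$*$}\label{star}
\end{equation}
Suppose that the Hodge conjecture is true for all powers of $A$. Then, for
every power $X$ of $A_0$ and every prime $\ell\ne p$,
\begin{enumerate}[(a)]
\item the $\ell$-adic Tate conjecture is true for $X$, and numerical
equivalence on $X$ equals $\ell$-adic homological equivalence;
\item the Hodge standard conjecture is true for $X$ and every ample divisor
on $X$.
\end{enumerate}
\end{theorem}

The Hodge conjecture for CM abelian varieties has recently been proved in a
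preprint of OpenAI (2026). We do not use this, but it adds to the interest of
the passage to characteristic $p$. The latest account of that passage (Milne
2026, \S3) is tannakian, like the earlier ones. The original proof of
Theorem~\ref{main} uses Jannsen's semisimplicity theorem, Clozel's theorem on
numerical equivalence, quotients of tannakian categories, and polarizations on
Tate triples. To reach all ample divisors, it also uses a lifting theorem of
Zink.

We need none of these. Let $x$ be a Tate class that is an eigenvector of
$L(A_0)$. Condition \eqref{star} provides a primitive Hodge class $y\neq0$ on a
power of $A$ such that the exterior product $x\boxtimes y$ is a polynomial in
divisor classes. Contracting the product with $\bar y$ shows that $x$ is
algebraic. If $x$ is primitive and $h$ is the form in the Hodge standard
conjecture, then
\[
h(x\boxtimes y)=(\text{a binomial coefficient})\cdot h(x)\,h(y).
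\]
The left side is positive because the Rosati involution is positive, and $h(y)$
is positive by Hodge theory. Hence $h(x)>0$. The only deep input is Tate's
theorem of 1966. The proof is complete at the end of \S3.

Milne applies his theorem to certain products $A\times B$ (2022, Theorem 0.1).
In \S4 we handle these directly, with $y$ a power of a Weil class. Following
him, we call an abelian variety over $\Qal$ (resp.\ $\FF$) \emph{neat} if the
Hodge (resp.\ Tate) classes on all its powers are polynomials in divisor
classes.

\begin{theorem}\label{weil}
Let $A$ be a simple $n$-dimensional abelian variety over $\Qal$, not
necessarily CM, having good and simple reduction $A_0$. Let $B$ be an elliptic
curve over $\Qal$ with complex multiplication by $Q$. Assume that $A$ and $A_0$
are neat and that $A\times B$ and $A_0\times B_0$ are not. Write $e^2$ for the
dimension of $\End^0(A_0)$ over its centre.
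\begin{enumerate}[(a)]
\item There are an embedding of $Q$ in the centre of $\End^0(A)$ and an integer
$m>0$ for which $(A\times B^m,Q)$ is of Weil type.
\item Suppose that the Weil classes of this pair are algebraic, and let
$r,s\geq0$.
\begin{enumerate}[(i)]
\item If $\End^0(A)$ is commutative, then $A^r_\CC\times B^s_\CC$ satisfies the
Hodge conjecture.
\item If, in addition, $A$ satisfies the Mumford--Tate conjecture, then
$A^r\times B^s$ satisfies the Tate conjecture.
\item If $e$ is prime to $(n-m)/2$, then $A_0^r\times B_0^s$ satisfies the Tate
and standard conjectures.
\end{enumerate}
\item The three provisos in (i), (ii), (iii) hold whenever $e=1$ or $n$ is
prime.
\end{enumerate}
\end{theorem}

Part (c) includes the case $n=3$, from which Milne obtains his unconditional
results. He states the application without the three provisos, and \emph{we do
not prove it in that generality}. His argument also requires them
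(Remark~\ref{provisos}). In particular, it proceeds by verifying \eqref{star}
for $A\times B$, and Example~\ref{fail} shows that \eqref{star} can fail under
his hypotheses.

Several of our ingredients are known. The deduction of the Tate conjecture
from \eqref{star} goes back to Milne 2001, Theorem 1.1. Lemma~\ref{inv} is an
easy case of Milne 1999a, 3.2, and Proposition~\ref{pos} is obtained by
tannakian methods in Milne 2002, 3.7; we prove both directly. The operator $J$
in the second proof is a concrete form of the semilinear structures in Deligne
and Milne 1982, 5.3, and in Agugliaro 2025. We construct it by the polar
decomposition familiar from symplectic linear algebra. Splitting cohomology
into eigenspaces is the method of Pohlmann 1968, Clozel 1999, and Ancona 2021.
Schoen (1998) removes an auxiliary factor by contraction, and contractions also
appear in Li 2026. What we add is the use of the single product $x\boxtimes y$
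to transfer both algebraicity and positivity.

Fix any prime $\ell\neq p$ and an embedding $\QQ_\ell\to\CC$, and use the roots
of unity in $\CC$ to trivialize Tate twists. For an abelian variety $X$, put
\[
H^*(X)=H^*_{\mathrm{et}}(X,\QQ_\ell)\otimes_{\QQ_\ell}\CC
=\textstyle\bigwedge H^1(X).
\]
If $Y$ is defined over $\Qal$ and has good reduction $Y_0$, then
$H^*(Y_0)=H^*(Y)=H^*(Y(\CC),\CC)$, compatibly with the specialization of
cycles, and $Y$ and $Y_\CC$ have the same cycle classes. \emph{Algebraic},
\emph{Hodge}, and \emph{Tate classes} will mean $\CC$-linear combinations of
the classes usually so named. This does not alter the Hodge or Tate conjecture.
A \emph{Lefschetz class} is a polynomial in divisor classes with complex
coefficients. We write $\langle\ \rangle$ for the degree map, $\dagger$ for a
Rosati involution, and $\End^0$ for $\End\otimes\QQ$.

\section{Characteristic zero}

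\subsection{The Hodge--Riemann relations}

We need these only for constant forms on $\CC^n$, where they are a statement of
linear algebra (Huybrechts 2005, 1.2.36). Let
$\kappa=\sqrt{-1}\sum dz_j\wedge d\bar z_j$. For $x$ of type $(r,s)$, put
$x^\sharp=(\sqrt{-1})^{r-s}\bar x$, and extend $\sharp$ additively.
\begin{quote}
(HR) If $x\ne0$ is a constant form of degree $2i\le n$ and
$\kappa^{n-2i+1}x=0$, then $(-1)^i\,x\,x^\sharp\,\kappa^{n-2i}$ is a positive
multiple of $\kappa^n$.
\end{quote}

Let $X$ be an abelian variety of dimension $n$, over $\Qal$ or $\FF$, with an
ample divisor $D$. A class $x\in H^{n-a}(X)$, $a\geq0$, is \emph{primitive} if
$D^{a+1}x=0$. For instance, all classes of degree $1$ are primitive. Given
algebraic classes $x,x'$ of degree $2i\le n$, represent them by cycles $z,z'$
with complex coefficients, and put
\[
h(x,x')=(-1)^i\langle z\cdot\bar z'\cdot D^{n-2i}\rangle,\qquad h(x)=h(x,x).
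\]
Here the bar conjugates the coefficients of the cycle. The expression is
hermitian in $(z,z')$ and depends on $z$ only through $x$. It therefore depends
on $z'$ only through $x'$, and $h$ is a well-defined hermitian form. The
\emph{Hodge standard conjecture} says that $h(x)>0$ for every nonzero primitive
$x$ that is the class of a cycle with rational coefficients.

\begin{lemma}\label{prod}
Let $(X,D)$ and $(Y,D')$ be polarized abelian varieties of dimensions $n$ and
$n'$ over the same field, and let $x\in H^{n-a}(X)$ and $y\in H^{n'-b}(Y)$ be
primitive.
\begin{enumerate}[(a)]
\item The class $x\boxtimes y$ is primitive for the product polarization. If
$x$ and $y$ are algebraic, then $h(x\boxtimes y)=\binom{a+b}{a}h(x)h(y)$.
\item If the field is $\Qal$ and $y$ is algebraic and nonzero, then its complex
conjugate $\bar y$ in $H^*(Y(\CC),\CC)$ is algebraic, and
$h(y)=\pm\langle y\,\bar y\,D'^{\,b}\rangle$ is positive.
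\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the expansion of $(D+D')^c(x\boxtimes y)$, only the terms
$D^kx\boxtimes D'^{\,l}y$ with $k\le a$ and $l\le b$ survive. There is no such
term for $c=a+b+1$, and there is one for $c=a+b$.

(b) Subvarieties have rational Betti classes, so conjugating a cycle conjugates
its class. As $y$ has type $(j,j)$ for some $j$, we have $\bar y=y^\sharp$, and
(HR) applies.
\end{proof}

When $Y$ has good reduction, $D'$ specializes to an ample divisor on $Y_0$.
Specialization preserves intersection numbers, so $h(y)$ has the same value on
$Y$ and on $Y_0$.

\subsection{The groups attached to a CM abelian variety}

Let $A$ be a CM abelian variety over $\Qal$, and let $C$ be the centre of
$\End^0(A)$. The \emph{Lefschetz group} $L(A)$ is the group over $\QQ$ of units
$u$ of $C$ for which $\nu(u)=uu^\dagger$ is a scalar. It acts faithfully and
diagonalizably on $H^1(A)$ by pullback. Therefore the characters $\sigma$
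occurring in $H^1(A)$ generate its character group. They are permuted by
$\sigma\mapsto\nu/\sigma$, because $\dagger$ is complex conjugation on $C$.

In even degree $2i$, we let $u$ act on $H^{2i}(A^r)$ as $\nu(u)^{-i}u^*$. The
\emph{Mumford--Tate group} $\MT(A)$ is a subtorus of $L(A)$ containing the
scalars, and the classes it fixes in $H^{2i}(A^r)$ are the Hodge classes
(Deligne 1982, \S3).

\section{Characteristic $p$}

\subsection{Tate classes and Lefschetz classes}

Let $X$ be an abelian variety over $\FF$, and let $\pi$ be the Frobenius
endomorphism of a model over $\FF_q$. We always enlarge $\FF_q$ until all
endomorphisms are defined over it and the eigenvalues of $\pi$ on $H^1(X)$
generate a torsion-free subgroup of $\CC^\times$. By Tate 1966, Theorems 2
and 4, $\pi$ acts semisimply, the centre of $\End^0(X)$ is $\QQ[\pi]$, and
divisor classes span the Tate classes in $H^2(X)$.

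Define $L(X)$ and its action as in \S1, with $C=\QQ[\pi]$. Thus
$L(X^r)=L(X)$. Let $H^1(X)=\bigoplus V_\alpha$ be the decomposition into
eigenspaces of $\pi$. Since $\pi\pi^\dagger=q$,
\[
L(X)(\CC)=\{(t_\alpha)\mid t_\alpha t_{q/\alpha}=\nu\text{ for some }
\nu\in\CC^\times\text{ and all }\alpha\}.
\]
At most one eigenvalue satisfies $\alpha^2=q$, so $L(X)$ is a torus. The
\emph{Frobenius torus} $P(X)$ is the Zariski closure in $L(X)$ of the group
generated by $\pi$. The classes of even degree that it fixes are the Tate
classes.

\begin{lemma}\label{inv}
A class in $H^{2i}(X)$ is fixed by $L(X)$ if and only if it is Lefschetz.
\end{lemma}

\begin{proof}
By Tate's theorem, the divisor classes span $\sum V_\alpha\wedge V_{q/\alpha}$,
and $L(X)$ fixes this space. Conversely, the monomials in an eigenbasis of
$H^1(X)$ form an eigenbasis of $H^{2i}(X)$. A monomial fixed by $L(X)$ has as
many factors from $V_\alpha$ as from $V_{q/\alpha}$, for each $\alpha$. Its
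degree is even, so it has an even number of factors with $\alpha^2=q$. Hence it
is a product of elements of the spaces $V_\alpha\wedge V_{q/\alpha}$.
\end{proof}

\subsection{Positivity for Lefschetz classes}

\begin{proposition}\label{pos}
Let $D$ be any ample divisor on $X$. Then $h(x)>0$ for every nonzero primitive
Lefschetz class $x\in H^{2i}(X)$.
\end{proposition}

\begin{proof}
Let $n=\dim X$ and $R=\End^0(X)$. Let $V$ be the dual of $H^1(X)$, so that
$H^*(X)$ is the algebra of alternating forms on $V$. The class of $D$ is a
nondegenerate form $\psi$ with $\psi(uv,w)=\psi(v,u^\dagger w)$ for $u\in R$.
The class of any divisor is $\psi(uv,w)$ for some $u\in R$, and the form
$\Tr(uu^\dagger)$ on $R$ is positive definite (Mumford 1970, \S\S20, 21).

There is a positive definite hermitian form $(\ ,\ )$ on $V$, linear in the
first variable, such that $(uv,w)=(v,u^\dagger w)$ for $u\in R$. Indeed, the
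trace form gives one on $R\otimes\CC$, and $V$ embeds in a free module over
this semisimple algebra. Define an antilinear bijection $K\colon V\to V$ by
$(v,w)=\psi(v,Kw)$. It commutes with $R$. The linear map $N=-K^2$ satisfies
\[
(Nv,w)=\psi(Kw,K^2v)=(Kw,Kv),
\]
so it is self-adjoint and positive. Then $N^{-1/2}$ is a real polynomial in
$N$, and so it commutes with $K$ and $R$. Put $J=KN^{-1/2}$. This map is
antilinear and commutes with $R$, its square is $-1$, and
\[
[v,w]:=\psi(v,Jw)=(v,N^{-1/2}w)
\]
is a positive definite hermitian form. The equality
$[Jv,w]=\overline{[w,Jv]}$ reads
\begin{equation}\label{J}
\psi(Jv,Jw)=\overline{\psi(v,w)}.
\end{equation}

Let $J$ act on $H^*(X)$ by
$(Jx)(v_1,\dots,v_k)=\overline{x(J^{-1}v_1,\dots,J^{-1}v_k)}$. This is an
antilinear ring automorphism. It fixes the class of every divisor, by
\eqref{J} and because $J$ commutes with $R$. Represent $x$ by a polynomial $z$
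in divisors. Then $\bar z$ has class $Jx$, and so
\[
h(x)=(-1)^i\langle x\cdot Jx\cdot D^{n-2i}\rangle.
\]

We have $[v,Jv]=0$ and $[Jv,Jw]=[w,v]$. Therefore $V$ has a basis
$v_1,Jv_1,\dots,v_n,Jv_n$ that is orthonormal for $[\ ,\ ]$. Its dual basis
$\xi_1,\eta_1,\dots,\xi_n,\eta_n$ satisfies
\[
D=\textstyle\sum\xi_j\wedge\eta_j,\qquad J\xi_j=\eta_j,\qquad J\eta_j=-\xi_j.
\]
Identify $H^*(X)$ with the algebra of constant forms on $\CC^n$ by
$\xi_j\mapsto dz_j$, $\eta_j\mapsto\sqrt{-1}\,d\bar z_j$. Then $D$ becomes
$\kappa$ and $J$ becomes $\sharp$. By (HR), $h(x)$ is a positive multiple of
the positive integer $\langle D^n\rangle$.
\end{proof}

\section{Mixed characteristic}

\subsection{Partners}

Let $x$ be a class of even degree on an abelian variety $X$ over $\FF$ (resp.\
$\Qal$). A \emph{partner} of $x$ is a nonzero primitive algebraic class $y$, on
a polarized abelian variety $(Y,D')$ over $\Qal$ with good reduction, such that
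$x\boxtimes y$ is Lefschetz on $X\times Y_0$ (resp.\ $X\times Y$). We allow
$Y=0$ and $y=1$.

\begin{lemma}\label{partner}
A class $x$ that has a partner is algebraic. If, moreover, $X$ is defined over
$\FF$ and $x$ is nonzero and primitive for an ample divisor, then $h(x)>0$.
\end{lemma}

\begin{proof}
Let $y$ be a partner, of degree $\dim Y-b$. By Lemma~\ref{prod}(b), $h(y)>0$
and the class
\[
\mathrm{pr}_{X*}\bigl((x\boxtimes y)\cdot(1\boxtimes\bar yD'^{\,b})\bigr)
=\pm h(y)\,x
\]
is algebraic. If $x$ is nonzero and primitive, then $x\boxtimes y$ is a nonzero
primitive Lefschetz class. Proposition~\ref{pos} gives $h(x\boxtimes y)>0$, and
Lemma~\ref{prod}(a) gives $h(x)>0$.
\end{proof}

\begin{proposition}\label{crit}
Let $X$ be an abelian variety over $\FF$. Suppose that every Tate class on $X$
that is an eigenvector of $L(X)$ has a partner. Then the Tate conjecture holds
for $X$, numerical and homological equivalence agree on $X$, and the Hodge
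standard conjecture holds for every ample divisor $D$ on $X$.
\end{proposition}

\begin{proof}
The torus $L(X)$ contains $P(X)$, so the Tate classes are spanned by
eigenvectors of $L(X)$. These are algebraic by Lemma~\ref{partner}. Since $\pi$
acts semisimply, the Poincar\'e pairing remains perfect on the Tate classes. A
numerically trivial cycle therefore has class zero.

As $L(X)$ fixes $D$, the primitive Tate classes of degree $2i$ form a sum of
eigenspaces. On each of them $h$ is positive definite, by Lemma~\ref{partner}.
It remains to see that they are orthogonal. Every $u\in L(X)(\QQ)$ preserves
$h$. Indeed, scalars act trivially, so we may take $u$ to be an isogeny; it
then acts on cycles as $\nu(u)^{-i}u^*$, while $u^*D\equiv\nu(u)D$ and
$\deg u=\nu(u)^{\dim X}$. Let $x,x'$ be nonzero vectors in two of the
eigenspaces, with characters $\chi\neq\chi'$. The rational points of a torus
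are Zariski dense, so $\chi(u)\ne\chi'(u)$ for some $u\in L(X)(\QQ)$. From
$h(x')>0$ we get $|\chi'(u)|=1$. Hence $h(x,x')=\chi(u)\chi'(u)^{-1}h(x,x')$,
and so $h(x,x')=0$.
\end{proof}

The other standard conjecture, that of Lefschetz type, holds for all abelian
varieties (Lieberman; see Kleiman 1968). We do not use it.

\subsection{Proof of Theorem \ref{main}}

The algebra $\End^0(A)$ contains an \'etale subalgebra of degree $2\dim A$.
This subalgebra is its own commutant in $\End^0(A_0)$, so it contains $\pi$.
Thus $\QQ[\pi]$ lies in the centre of $\End^0(A)$, which gives the inclusion
$L(A_0)\subset L(A)$ implicit in \eqref{star}.

Let $x$ be a Tate class on $A_0^r$ that is an eigenvector of $L(A_0)$. Its
character $\chi$ is trivial on $P(A_0)$. By \eqref{star}, the homomorphism
$L(A_0)/P(A_0)\to L(A)/\MT(A)$ is injective. Hence $\chi^{-1}$ extends to a
character $\theta$ of $L(A)$ that is trivial on $\MT(A)$. By \S1, we can write
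\[
\theta=\sigma_1\cdots\sigma_k\,\nu^{-j},\qquad k\geq 0,\quad j\in\ZZ,
\]
where $\sigma_1,\dots,\sigma_k$ are the characters of eigenvectors
$v_1,\dots,v_k\in H^1(A)$, repetitions being allowed. As $\theta$ is trivial on
the scalars, $k=2j$. Put
\[
y=v_1\boxtimes\cdots\boxtimes v_{2j}\in H^{2j}(A^{2j}).
\]
This class is nonzero, and it is primitive by Lemma~\ref{prod}(a). The group
$L(A)$ acts on it through $\theta$. It is therefore a Hodge class, and so is
algebraic by hypothesis. Finally, $L(A_0)$ acts on $x\boxtimes y$ through
$\chi\chi^{-1}=1$, so $x\boxtimes y$ is a Lefschetz class on $A_0^{r+2j}$
(Lemma~\ref{inv}). Thus $y$ is a partner of $x$, and Proposition~\ref{crit}
applies. As $\ell$ was arbitrary, the theorem is proved.\qed

\section{Abelian varieties of Weil type}

In this section, $A$, $B$, and $Q$ are as in Theorem~\ref{weil}. An abelian
variety with an action of $Q$ is of \emph{Weil type} if the two embeddings of
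$Q$ occur equally often in $H^{1,0}$. Its \emph{Weil classes} are then spanned
by the top exterior powers of the two eigenspaces of $Q$ in $H^1$, and they are
Hodge classes. We write $\Hg$ for the Hodge group, the connected reductive
subgroup of $\MT$ on which the multiplier is $1$.

Let $\varepsilon$ span $H^{1,0}(B)$. The group $U=\Hg(B)$ is the torus of
elements of norm $1$ in $Q$. An element $u\in U(\CC)=\CC^\times$ multiplies
$\varepsilon$ by $u$ and $\bar\varepsilon$ by $u^{-1}$, and we let it act
trivially on $H^1(A)$. A class on $A^r\times B^s$ has \emph{weight} $k$ if $u$
acts on it as $u^k$. Since $U(\QQ)$ is dense in $U$ and acts through
$\End^0(B)$, the weight components of a Hodge or Tate class are again Hodge or
Tate. The classes of weight $0$ on $B^s$ are polynomials in classes of type
$(1,1)$. They are Lefschetz, because $B^s$ has Picard number $s^2$.

\subsection{Proof of (a) of Theorem \ref{weil}}

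We begin as in Moonen and Zarhin 1999, 3.8. The subgroup $\Hg(A\times B)$ of
$\Hg(A)\times U$ maps onto both factors. It is proper, since otherwise
$A\times B$ would be neat. Hence it meets $U$ in a finite group, and the
quotient of $U$ by this group is also a quotient of $\Hg(A)$, and so of the
connected centre of $\Hg(A)$. That centre lies in the torus $E^\times$, where
$E$ is the centre of $\End^0(A)$. On passing to character groups, we find that
the quadratic character of $Q$ occurs in the permutation representation of
$\Gal(\Qal/\QQ)$ on $\Hom(E,\CC)$. Thus $Q$ embeds in $E$. Also $n>1$, since
otherwise $A$ would be isogenous to $B$ and $A\times B$ would be neat.

Write $H^1(A)=V_+\oplus V_-$, where $Q$ acts on $V_+$ as it does on
$\bar\varepsilon$. Let $n_1$ and $n_2$ be the dimensions of $V_+^{1,0}$ and
$V_+^{0,1}$. After conjugating the embedding if necessary, $m=n_1-n_2\geq0$.
Note that $n_2=(n-m)/2$. The pair $(A\times B^m,Q)$ is of Weil type, and its
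Weil classes are spanned by
\[
\omega=\omega_A\boxtimes\bar\varepsilon^{\,\boxtimes m}
\quad\text{and}\quad\bar\omega,
\qquad\text{where }\CC\omega_A=\textstyle\bigwedge^nV_+.
\]
Every Rosati involution of $A$ is complex conjugation on $E$, so every divisor
class on $A$ lies in $V_+\wedge V_-$. It follows that $\omega$ and $\bar\omega$
are primitive for a product polarization. It also follows that $\omega_A$ is
not Lefschetz. As $A$ is neat, this forces $m>0$.\qed

\subsection{Proof of (b) of Theorem \ref{weil}}

Call a class \emph{invariant} if it is a Hodge class on some $A^r\times B^s$ in
case (i), a Tate class on some $A^r\times B^s$ in case (ii), or a Tate class on
some $A_0^r\times B_0^s$ in case (iii). The invariant classes with $s=0$ are
Lefschetz. This follows from neatness, together with the Mumford--Tate
conjecture in case (ii).

\begin{lemma}\label{weight}
An invariant class $x$ of weight $km$, $k\in\ZZ$, has a partner.
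\end{lemma}

\begin{proof}
Take $y=\omega^{\boxtimes k}$ if $k\geq0$ and $y=\bar\omega^{\boxtimes(-k)}$
otherwise. This class is nonzero, primitive, and algebraic, and $x\boxtimes y$
is invariant of weight $0$. After reordering the factors, write
$x\boxtimes y=\sum\xi_j\boxtimes\eta_j$, where the $\xi_j$ are classes on a
power of $A$ and the $\eta_j$ are linearly independent homogeneous classes of
weight $0$ on a power of $B$. The $\eta_j$ are Lefschetz, so they are fixed by
the group that defines the invariant classes. Hence the $\xi_j$ are invariant,
and so they too are Lefschetz.
\end{proof}

We now show that $m$ divides the weight of every nonzero invariant class of
pure weight. In cases (i) and (ii), Lemma~\ref{partner} will then finish the
proof.

\medskip\noindent\emph{Cases (i) and (ii).}
Here $\End^0(A)=E$. Let $S$ be the group of automorphisms of $H^1(A)$ that
commute with $E$ and fix a polarization. Then $S=\prod\GL(V_\tau)$, where
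$V_+=\bigoplus V_\tau$ is the decomposition under $E$. The group $S$ contains
$\Hg(A)_\CC$ and fixes the Lefschetz classes on the powers of $A$. A reductive
group is determined by its invariant tensors, so neatness gives
$\Hg(A)_\CC=S$.

In case (i), let $G=\Hg(A\times B)_\CC$. In case (ii), take the identity
component of the Zariski closure of the Galois image on $H^1(A\times B)$, and
let $G$ be the kernel of the multiplier on it. In both cases $G$ lies in
$S\times U_\CC$, fixes the invariant classes, and maps onto $S$; in case (ii)
the last assertion uses the Mumford--Tate conjecture for $A$. In particular,
$G$ lies in the stabilizer of $\omega$,
\begin{equation}\label{stab}
\{(g,u)\in S\times U_\CC\mid\det(g|V_+)=u^m\}.
\end{equation}
This group is an extension of $U_\CC$ by the connected group
$\{g\in S\mid\det(g|V_+)=1\}$. It is therefore connected of dimension $\dim S$,
and so it equals $G$. Thus $G$ contains $1\times\mu_m$, as required.

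\medskip\noindent\emph{Case (iii).}
We examine the multiplicative relations among Frobenius eigenvalues, in the
manner of Zarhin 1994. Choose $q$ for $A_0\times B_0$ as in \S2, and let $F$ be
the centre of $\End^0(A_0)$. As $A_0$ is simple of dimension $>1$, it is not
supersingular. By Tate's theorem, $F$ is a CM field, of degree $2f$ say, and
the eigenvalues on $H^1(A_0)$ are $2f$ distinct numbers $\alpha_j$,
$q/\alpha_j$ ($1\le j\le f$), each of multiplicity $e$. So $n=ef$.

The numbers $\alpha_1,\dots,\alpha_f,q$ are multiplicatively independent.
Indeed, a nontrivial relation can be rewritten to say that a product of $2i$
eigenvalues equals $q^i$. It then gives a Tate class on $A_0^{2i}$ not fixed by
$L(A_0)$, contrary to neatness.

Let $\beta$ be the eigenvalue on $\varepsilon$. If $\beta^2=q$, then by this
independence every Tate monomial on a power of $A_0\times B_0$ has equally many
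factors from $V_{\alpha_j}$ and $V_{q/\alpha_j}$, and so is Lefschetz. As
$A_0\times B_0$ is not neat, $\beta^2\ne q$. Thus $B_0$ is ordinary, the centre
of $\End^0(A_0\times B_0)$ is $F\times Q$, and $U\subset L(A_0\times B_0)$. In
particular, every eigenvector of $L(A_0^r\times B_0^s)$ has pure weight.

Since $\omega$ is a Tate class of degree $2n_1$, we have
$\det(\pi|V_+)=\beta^mq^{n_2}$. The fields $Q$ and $F$ generate a subfield $QF$
of the division algebra $\End^0(A_0)$, and $H^1(A_0)$ is free over
$QF\otimes\CC$. If $Q\not\subset F$, then all $2f$ eigenvalues occur equally
often in $V_+$, and so $\det(\pi|V_+)^2=q^n$. This gives $(\beta^2/q)^m=1$,
hence $\beta^2=q$, which is false. Therefore $Q\subset F$, and we may label the
eigenvalues so that $V_+=\bigoplus V_{\alpha_j}$. Now
\begin{equation}\label{rel}
(\alpha_1\cdots\alpha_f)^e=\beta^mq^{n_2}.
\end{equation}
The relations among $\alpha_1,\dots,\alpha_f,q,\beta$ form a subgroup of
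$\ZZ^{f+2}$ of rank at most $1$. When $\gcd(e,n_2)=1$, the relation \eqref{rel}
is indivisible in $\ZZ^{f+2}$, and so generates this subgroup. A Tate monomial
of weight $k$ gives a relation in which $\beta$ has exponent $k$. Hence
$m\mid k$. Lemma~\ref{weight} and Proposition~\ref{crit} complete the
proof.\qed

\subsection{Proof of (c) of Theorem \ref{weil}}

Let $d^2$ be the dimension of $\End^0(A)$ over $E$. The spaces $V_+^{1,0}$ and
$V_+^{0,1}$ are modules over a product of copies of $M_d(\CC)$, so $d$ divides
$n_1$ and $n_2$.

Suppose that $n$ is prime. We have $n_2>0$, since otherwise $A$ would be
isogenous to $B^n$. Thus $n_2$ is prime to $n$, which is divisible by $d$ and
by $e$. Hence $d=1$ and $\gcd(e,n_2)=1$. The Mumford--Tate conjecture is known
for simple abelian varieties of prime dimension (Tankeev, Ribet, Chi; see Chi
1991).

Suppose that $e=1$. Then $\End^0(A)\subset F$ is commutative, and only the
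Mumford--Tate conjecture needs proof. Let $G_A$ be the identity component of
the Zariski closure of the Galois image on $H^1(A)$. It lies in
$\CC^\times\cdot S=\MT(A)_\CC$. It contains $P(A_0)_\CC$, which has dimension
$n+1$ and so is a maximal torus of $\CC^\times\cdot S$. Hence
$\operatorname{Lie}G_A$ is spanned by the Lie algebra of this torus and some of
the elementary matrices $M_{jk}\in\mathfrak{gl}(V_\tau)$, $j\neq k$, taken in
an eigenbasis $(v_j)$. Fix $k$. Since $[M_{lj},M_{jk}]=M_{lk}$ for $l\ne k$,
the vector $v_k$ and the $v_j$ with $M_{jk}\in\operatorname{Lie}G_A$ span a
$G_A$-stable subspace of $V_\tau$. By Faltings 1983, $H^1(A)$ is a semisimple
$G_A$-module with commutant $E\otimes\CC$, so $V_\tau$ is irreducible. Thus
every $M_{jk}$ occurs, and $G_A=\MT(A)_\CC$.\qed

\subsection{The supplementary hypotheses}

\begin{example}\label{fail}
We construct $A$ and $B$, satisfying the opening hypotheses of
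Theorem~\ref{weil}, such that \eqref{star} fails for $A\times B$. Take
\[
Q=\QQ(\sqrt{-1}),\qquad F=Q(\zeta_7+\zeta_7^{-1}),\qquad E=F(\sqrt5),\qquad p=13.
\]
The prime $p$ splits completely in $F$, and its factors are inert in $E$. A
CM-type on $E$ amounts to a function $\varphi$ from
$\Gal(E/Q)=\ZZ/2\times\ZZ/3$ to $\{\pm1\}$. Let $\varphi$ be $-1$ at $(1,1)$
and $(1,2)$ and $+1$ elsewhere, and let $A$ be a sixfold of this type. The
Fourier coefficients of $\varphi$ are $2,2,2,4,-2,-2$. None is zero, so
$\Hg(A)$ is the full $6$-dimensional torus $\{u\in E^\times\mid u\bar u=1\}$.
Thus $A$ is simple and neat. Here $(n_1,n_2)=(4,2)$ and $m=2$.

By the Shimura--Taniyama formula, the slopes of $\pi$ at the primes above $p$
are $1,\frac12,\frac12$ and, at their conjugates, $0,\frac12,\frac12$. Hence
$\QQ[\pi]=F$, and $\End^0(A_0)$ has invariant $\frac12$ at four primes (Tate
1968). So $A_0$ is simple, with $e=2$. The three numbers $\alpha_j^2/q$ have
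divisors with disjoint nonempty supports. Therefore
$\alpha_1,\alpha_2,\alpha_3,q$ are independent and $A_0$ is neat.

Let $B$ have complex multiplication by $Q$. Its reduction is ordinary, and
comparing slopes gives $\alpha_1\alpha_2\alpha_3=\beta q$, the square root of
\eqref{rel}. Thus $H^4(A_0\times B_0)$ contains a nonzero Tate class $x$ of
weight $-1$. Lefschetz classes have weight $0$, so $\omega$ and $x$ show that
neither $A\times B$ nor $A_0\times B_0$ is neat. The element $-1\in U$ lies in
$L(A_0\times B_0)$, and it lies in $\MT(A\times B)$ by \eqref{stab}. It sends
$x$ to $-x$, and so does not lie in $P(A_0\times B_0)$.
\end{example}

\begin{remark}\label{provisos}
The three provisos enter Milne's proof of his Theorem 0.1 as follows.
\begin{enumerate}[(i)]
\item The proof identifies $\Hg(A\times B)$ with the stabilizer of the Weil
classes. If $d>1$, then $\det(g|V_+)u^{-m}$ is the $d$th power of a character,
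so the stabilizer is disconnected and the two groups differ.
\item The Mumford--Tate conjecture for $A$ is inferred from neatness. Neatness
is a condition on $\MT(A)$ alone, and we know no way to obtain from it the
required lower bound on the Galois image.
\item Condition \eqref{star} is derived from the assertion that $U$ meets
$\Hg(A\times B)$ trivially (Milne 2022, Proposition 1.10(a)). When $d=1$, the
intersection is $\mu_m$, by \eqref{stab}. Example~\ref{fail} shows that
\eqref{star} itself may then be false.
\end{enumerate}
The conclusion of Theorem~\ref{weil}(b)(iii) follows without any proviso from
OpenAI 2026 combined with Milne 1999b and 2002, but that is a far deeper
argument.
\end{remark}

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\noindent\hspace*{-1.5em}\textsc{Agugliaro, T.} 2025. Standard conjecture of Hodge type for powers of abelian varieties. arXiv:2510.21562.

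\textsc{Ancona, G.} 2021. Standard conjectures for abelian fourfolds. \emph{Invent. Math.} 223:149--212.

\textsc{Chi, W.~C.} 1991. On the $l$-adic representations attached to simple abelian varieties of type IV. \emph{Bull. Austral. Math. Soc.} 44:71--78.

\textsc{Clozel, L.} 1999. Equivalence num\'erique et \'equivalence cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis. \emph{Ann. of Math. (2)} 150:151--163.

\textsc{Deligne, P.} 1982. Hodge cycles on abelian varieties, pp.~9--100. \emph{In} Lecture Notes in Math. 900. Springer.

\textsc{Deligne, P. and Milne, J.~S.} 1982. Tannakian categories, pp.~101--228. \emph{In} Lecture Notes in Math. 900. Springer.

\textsc{Faltings, G.} 1983. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.} 73:349--366.

\textsc{Huybrechts, D.} 2005. Complex Geometry: An Introduction. Springer.

\textsc{Kleiman, S.~L.} 1968. Algebraic cycles and the Weil conjectures, pp.~359--386. \emph{In} Dix expos\'es sur la cohomologie des sch\'emas. North-Holland.

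\textsc{Li, N.} 2026. The Tate conjecture for powers of abelian fourfolds and the Hodge conjecture for powers of CM fourfolds. arXiv:2609.27916.

\textsc{Milne, J.~S.} 1999a. Lefschetz classes on abelian varieties. \emph{Duke Math. J.} 96:639--675.

\textsc{Milne, J.~S.} 1999b. Lefschetz motives and the Tate conjecture. \emph{Compositio Math.} 117:45--76.

\textsc{Milne, J.~S.} 2001. The Tate conjecture for certain abelian varieties over finite fields. \emph{Acta Arith.} 100:135--166.

\textsc{Milne, J.~S.} 2002. Polarizations and Grothendieck's standard conjectures. \emph{Ann. of Math. (2)} 155:599--610.

\textsc{Milne, J.~S.} 2022. The Tate and standard conjectures for certain abelian varieties. arXiv:2112.12815, version of February 6, 2022.

\textsc{Milne, J.~S.} 2026. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.

\textsc{Moonen, B. and Zarhin, Yu.~G.} 1999. Hodge classes on abelian varieties of low dimension. \emph{Math. Ann.} 315:711--733.

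\textsc{Mumford, D.} 1970. Abelian Varieties. Oxford University Press.

\textsc{OpenAI} 2026. The rational Hodge conjecture for CM abelian varieties. Preprint, \texttt{github.com/openai/math}.

\textsc{Pohlmann, H.} 1968. Algebraic cycles on abelian varieties of complex multiplication type. \emph{Ann. of Math. (2)} 88:161--180.

\textsc{Schoen, C.} 1998. Addendum to: Hodge classes on self-products of a variety with an automorphism. \emph{Compositio Math.} 114:329--336.

\textsc{Tate, J.} 1966. Endomorphisms of abelian varieties over finite fields. \emph{Invent. Math.} 2:134--144.

\textsc{Tate, J.} 1968. Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda). S\'eminaire Bourbaki 1968/69, Expos\'e 352.

\textsc{Zarhin, Yu.~G.} 1994. The Tate conjecture for nonsimple abelian varieties over finite fields, pp.~267--296. \emph{In} Algebra and Number Theory (Essen, 1992). de Gruyter.

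\endgroup
\end{document}
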